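\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\GM}{\mathcal G}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Strichartz estimates in Wiener amalgam spaces]{Strichartz estimates in Wiener amalgam spaces beyond the condition $r_1\le r_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger propagator as a map from $L^2(\R^d)$ to the space $W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x$. Cordero and Nicola proved its boundedness under two restrictions whose necessity they left open, $r_1\le r_2$ and $r_1\le 2d/(d-2)$. We show that the second is necessary and the first is not. For $2<r_1\le2(d+2)/d$ the first can be replaced by $r_2>2$, which is optimal when $(q_1,r_1)$ is Schr\"odinger admissible. For $d\ge3$ and $r_2>2+\frac{8}{(d-2)(d+3)}$ it can be dropped, which gives the exact range of exponents there. In dimension two, a construction with number fields shows that $r_2>2$ is not enough when $r_1$ is large.
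\end{abstract}

\maketitle

\section{Introduction}

Let $u(t)=e^{it\Delta}f$ be the solution of
\[
i\partial_tu+\Delta u=0,\qquad u(0,x)=f(x),\qquad x\in\R^d,\ d\ge1 .
\]
For $2\le r\le\infty$ define $q(r)$, and the exponent $p=q(p)$, by
\[
\frac{2}{q(r)}+\frac dr=\frac d2,\qquad p=\frac{2(d+2)}d .
\]
The classical dispersive and Strichartz estimates (see \cite{KT}) are
\begin{equation}\label{classical}
\|e^{it\Delta}f\|_{L^\infty}\lesssim|t|^{-d/2}\|f\|_{L^1},\qquad
\|e^{it\Delta}f\|_{L^{q(r)}_tL^r_x}\lesssim\|f\|_{L^2},
\end{equation}
the latter for $q(r)\ge2$ and $(r,d)\ne(\infty,2)$.

The Wiener amalgam space $W(L^{r},L^{s})$ measures a function in $L^r$ on each unit cube and sums the results in $\ell^s$. Cordero and Nicola \cite{CN1,CN} brought these spaces into the theory of Strichartz estimates. In \cite{CN} they considered
\begin{equation}\label{hom}
\|e^{it\Delta}f\|_{W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x}\lesssim\|f\|_{L^2}.
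\end{equation}
Call $(q_1,q_2,r_1,r_2)\in[1,\infty]^4$ \emph{admissible} if
\begin{gather}
\frac2{q_1}+\frac d{r_1}\ge\frac d2,\qquad \frac2{q_2}+\frac d{r_2}\le\frac d2,\qquad q_2\ge2,\label{adm1}\\
r_1\le\frac{2d}{d-2}\ \text{ if }d\ge3,\qquad r_1<\infty\text{ and }(q_2,r_2)\ne(2,\infty)\ \text{ if }d=2.\label{adm2}
\end{gather}
By \cite[Theorem 1.1]{CN}, the estimate \eqref{hom} and its dual and retarded versions hold for admissible quadruples with $r_1\le r_2$. (The case $(r_2,d)=(\infty,2)$ is omitted there, but follows by inclusion from large finite $r_2$.) The same paper proves that \eqref{adm1} is necessary, and leaves open whether $r_1\le r_2$ and $r_1\le2d/(d-2)$ are; see also \cite{CZ}. It also shows that the fixed-time estimate on which the usual argument rests is false for $r_1>r_2$. Later work treats Sobolev data \cite{KKS}, potentials \cite{Tak} and orthonormal systems \cite{MMT}. To our knowledge both questions have remained open.

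Our main result shows that $r_1\le r_2$ is not necessary.

\begin{theorem}\label{main}
Let $(q_1,q_2,r_1,r_2)$ be admissible. Assume that either $r_1\le r_2$, or $2<r_2<r_1<\infty$ and
\begin{equation}\label{cond}
\frac1{r_2}-\frac1{r_1}<\min\Big\{\frac1{d+2},\ \frac2{d+1}\Big(\frac1{r_1}+\frac1{d\max(q_1,r_2)}\Big)\Big\}.
\end{equation}
Let $(\tilde q_1,\tilde q_2,\tilde r_1,\tilde r_2)$ satisfy the same hypotheses. Then \eqref{hom} holds, and so do
\begin{align}
\Big\|\int e^{-it\Delta}F(t)\,dt\Big\|_{L^2}&\lesssim\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(L^{\tilde r_1'},L^{\tilde r_2'})_x},\label{dual}\\
\Big\|\int_{t'<t}e^{i(t-t')\Delta}F(t')\,dt'\Big\|_{W(L^{q_1},L^{q_2})_tW(L^{r_1},L^{r_2})_x}&\lesssim\|F\|_{W(L^{\tilde q_1'},L^{\tilde q_2'})_tW(L^{\tilde r_1'},L^{\tilde r_2'})_x}.\label{ret}
\end{align}
\end{theorem}

Equality is allowed in both scaling conditions of \eqref{adm1}, and so is the endpoint $(q_1,r_1)=(2,2d/(d-2))$. When $r_2<r_1$ the space $W(L^{r_1},L^{r_2})$ is strictly smaller than $L^{r_1}$. On bounded time intervals the theorem therefore strengthens the classical Strichartz estimates, with no loss of derivatives.

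In the opposite direction we prove the following.

\begin{theorem}\label{sharp}
{\rm(i)} If \eqref{hom} holds, then $(q_1,q_2,r_1,r_2)$ is admissible.

{\rm(ii)} The estimate \eqref{hom} fails if $r_2=2<r_1$ and $q_1=q(r_1)$.

{\rm(iii)} Let $d=2$. There are $\bar r<\infty$ and $\bar s>2$ such that \eqref{hom} fails whenever $r_1\ge\bar r$ and $r_2<\bar s$, whatever $q_1$ and $q_2$ are.
\end{theorem}

\begin{corollary}\label{exact}
Let $r_2>2$, and assume one of the following:
\begin{itemize}
\item[(a)] $r_1<(1+2/d)\,r_2$, which includes every $r_1\le2(d+2)/d$;
\item[(b)] $d\ge3$ and $r_2>2+\frac8{(d-2)(d+3)}$;
\item[(c)] $d=1$, $r_2\ge4$ and $r_1<\infty$.
\end{itemize}
Then \eqref{hom} holds if and only if $(q_1,q_2,r_1,r_2)$ is admissible.
\end{corollary}

One might hope that admissibility suffices for every $r_2>2$. Theorem \ref{sharp}(iii) disproves this for $d=2$. For $d\ge3$ it would imply Bourgain's discrete restriction conjecture for the sphere (Remark \ref{torus}). We do not determine the optimal lower bound on $r_2$ when $r_1>p$, and we do not settle in general the case $r_2=2<r_1$, $q_1<q(r_1)$.

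The proof of Theorem \ref{main} replaces fixed-time estimates by fixed-frequency ones, which lose $\eps$ derivatives (Section \ref{s3}). They come from the refined Strichartz estimates of Du, Guth, Li and Zhang \cite{DGL,DGLZ}, through a Bourgain--Guth argument \cite{BG} modelled on that of Du and Zhang \cite{DZ}. In Section \ref{s4} we remove the loss away from the scaling line, using a frequency decomposition as in \cite{TVV} and Tao's bilinear theorem \cite{Tao03}. We return to that line by interpolating with the dispersive estimate at each time scale, an idea used on the torus in \cite{Bou,KV}, and we sum the scales as in \cite{KT}. Section \ref{s5} contains the counterexamples and Section \ref{s6} an application to potentials.

\medskip\noindent\textbf{Notation.} We put $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\jp x=(1+|x|^2)^{1/2}$. Implicit constants may depend on $d$, on the exponents, and on $\eps>0$, which is arbitrarily small. The geometric mean of $d+1$ numbers is written $\GM(a_i)=\prod_{i=0}^d|a_i|^{1/(d+1)}$.

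\section{Wiener amalgam spaces}

Let $Q_k=k+[0,1)^d$ for $k\in\Z^d$. We abbreviate $W_{r,s}=W(L^r,L^s)$ and use the norm
\[
\|g\|_{W_{r,s}}=\big\|\big(\|g\|_{L^r(Q_k)}\big)_k\big\|_{\ell^s}.
\]
Integrating over all translates of $Q_0$ instead gives an equivalent norm. Hence translations are uniformly bounded on $W_{r,s}$, and $L^1*W_{r,s}\subset W_{r,s}$. Set
\[
X(q,m;r,s)=W(L^q,L^m)_tW(L^r,L^s)_x,\qquad Y(q,r,s)=X(q,q(s);r,s).
\]
These are mixed-norm Lebesgue spaces on $\Z\times[0,1)\times\Z^d\times[0,1)^d$. Thus H\"older's inequality, duality and complex interpolation act on each exponent separately \cite{BP}. Since $1/q(s)$ is affine in $1/s$, the norm of a given function in $Y(q,r,s)$ is log-convex in $(1/q,1/r,1/s)$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] \emph{Inclusions.} The space $X(q,m;r,s)$ grows when $q,r$ decrease or $m,s$ increase.
\item[(ii)] \emph{Dilations.} If $s\le r$ and $0<\lambda\le1$, then $\|g(\cdot/\lambda)\|_{W_{r,s}}\lesssim\lambda^{d/r}\|g\|_{W_{r,s}}$.
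\item[(iii)] \emph{Band-limited functions.} On functions with Fourier support in a fixed ball of $\R^d$, the norms of $W_{r,s}$ for different $r$ are equivalent. The same holds in $\R^{1+d}$ for $X(q,m;r,s)$ and different $q,r$.
\item[(iv)] \emph{Galilean invariance.} Translating $\hat f$ changes $\|e^{it\Delta}f\|_{X(q,m;r,s)}$ by at most a fixed factor.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), since $s\le r$, the quantity $\|g\|^s_{L^r(\lambda^{-1}Q_k)}$ is at most the sum of $\|g\|_{L^r(Q_l)}^s$ over the $Q_l$ which meet $\lambda^{-1}Q_k$. Each $l$ occurs for at most $2^d$ values of $k$. For (iii), write the function as its convolution with a fixed Schwartz function. For (iv), translating $\hat f$ by $\xi_0$ translates $|e^{it\Delta}f|$ by $2t\xi_0$.
\end{proof}

\section{Fixed-frequency estimates}\label{s3}

Put
\[
r_*=\frac{2(d+1)}{d-1},\qquad s_*=\frac{2(d+1)(d+2)}{d(d+3)},
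\]
with $r_*=\infty$ if $d=1$. Then $2<s_*<2(d+1)/d<p<r_*$, and
\begin{equation}\label{numer}
\frac12-\frac1p=\frac1{d+2},\qquad
\frac1{s_*}-\frac1p=\frac d{(d+1)(d+2)}=\frac2{s_*}+\frac d{r_*}-\frac d2 .
\end{equation}
Let $\Gamma$ be the union of the segments $P_0P_1$ and $P_1P_2$, where
\[
P_0=\Big(0,\frac12,\frac12\Big),\qquad P_1=\Big(\frac1p,\frac1p,\frac12\Big),\qquad P_2=\Big(\frac1{s_*},\frac1{r_*},\frac1{s_*}\Big).
\]

\begin{proposition}\label{freq}
If $(1/q,1/r,1/s)\in\Gamma$ and $\hat f$ is supported in a cube of side $N\ge1$, then
\[
\|e^{it\Delta}f\|_{Y(q,r,s)}\lesssim N^\eps\|f\|_{L^2}.
\]
\end{proposition}

In this section $N$ is a power of two and $R=N^2$. The \emph{$N$-cubes} are the sets $Q_{j,k}=N([j,j+1)\times Q_k)\subset\R^{1+d}$. Compact sets $S_0,\dots,S_d\subset\R^d$ are \emph{transversal} if no affine hyperplane meets all of them. We need the following known results.

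\begin{theorem}\label{known}
Let $u_i=e^{it\Delta}f_i$, with $\hat f_i$ supported in a compact set $S_i\subset B(0,1)$. Let $Z$ be a union of $\nu$ $N$-cubes lying in a ball of radius $R$, such that for each $i$ the norms of $u_i$ in $L^p$ of these cubes agree within a factor $2$.
\begin{itemize}
\item[(i)] {\rm\cite[Theorem 3.1]{DGLZ}} For a single solution $u_0$, suppose that for each $j$ the number of cubes $Q_{j,k}\subset Z$ is zero or lies in $[\sigma,2\sigma]$. Then $\|u_0\|_{L^p(Z)}\lesssim N^\eps\sigma^{-1/(d+2)}\|f_0\|_2$.
\item[(ii)] {\rm\cite[Theorem 4.2]{DGLZ}} If $S_0,\dots,S_d$ are transversal, then
\[
\|\GM(u_i)\|_{L^p(Z)}\lesssim N^\eps\nu^{-\frac d{(d+1)(d+2)}}\GM(\|f_i\|_2).
\]
\item[(iii)] {\rm\cite{BCT,Tao20}} If $S_0,\dots,S_d$ are transversal and $\gamma>2(d+1)/d$, then
\[
\|\GM(u_i)\|_{L^\gamma(\R^{1+d})}\lesssim\GM(\|f_i\|_2).
\]
\end{itemize}
The constants in {\rm(ii)} and {\rm(iii)} depend on the sets $S_i$.
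\end{theorem}

Part (iii) extends to solutions with values in a separable Hilbert space. To see this, apply it to combinations of the components with independent Gaussian coefficients and take expectations.

\begin{theorem}[Decoupling \cite{BD}]\label{dec}
Let $\omega$ range over boundedly overlapping balls of radius $\asymp1/K$ in a fixed bounded subset of $\R^n$. Let $F_\omega$ be a function on $\R^{1+n}$ with Fourier support within $O(K^{-2})$ of $\{(-|\xi|^2,\xi):\xi\in\omega\}$. Then $\|\sum F_\omega\|_{r}\lesssim K^\eps(\sum\|F_\omega\|_r^2)^{1/2}$ for $r=2(n+2)/n$.
\end{theorem}

We first make Theorem \ref{known} global. For a function $G$ on $\R^{1+d}$ set
\[
[G]=\Big\|\Big(\sum_{nN\le j<(n+1)N}\ \sum_{k\in\Z^d}\|G\|_{L^p(Q_{j,k})}^{s_*}\Big)^{1/s_*}\Big\|_{\ell^{q(s_*)}_n}.
\]

\begin{lemma}\label{global}
Let $u_i=e^{it\Delta}f_i$, with $\hat f_i$ supported in $S_i\subset\overline B(0,1/2)$. Then
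\begin{equation}\label{lin}
\Big(\sum_{0\le j<N}\Big(\sum_{k\in\Z^d}\|u_0\|^2_{L^p(Q_{j,k})}\Big)^{p/2}\Big)^{1/p}\lesssim N^\eps\|f_0\|_2 .
\end{equation}
If $S_0,\dots,S_d$ are transversal, then also
\begin{equation}\label{mult}
[\GM(u_i)]\lesssim N^\eps\GM(\|f_i\|_2).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|f_i\|_2=1$, and let $D=D_{n,m}=R([n,n+1)\times Q_m)$. Let $\lambda(D)$ be the $\ell^p_j\ell^2_k$ norm of $\|u_0\|_{L^p(Q_{j,k})}$, and $\mu(D)$ the $\ell^{s_*}_{j,k}$ norm of $\|\GM(u_i)\|_{L^p(Q_{j,k})}$, both taken over the $N$-cubes in $D$.

All the norms $\|u_i\|_{L^p(Q_{j,k})}$ are $O(1)$. For $C$ large, the cubes on which one of the relevant norms is below $N^{-C}$ contribute $O(1)$. Split the others into $O(1)$ groups lying in balls of radius $R$. Sort each group by the dyadic sizes of these norms, and then by the dyadic number of cubes with the same $j$. This gives $O((\log2N)^{d+2})$ classes. On each class apply H\"older's inequality, \eqref{numer} and Theorem \ref{known}(i),(ii). We obtain $\lambda(D),\mu(D)\lesssim N^\eps$.

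Next we localize these bounds. Put
\[
c_i(t,x)=\big\|\jp{(\cdot-x)/R}^{-d}\,u_i(t)\big\|_{L^2}.
\]
We claim that, for every $z=(t_0,x_0)\in D$,
\begin{equation}\label{loc}
\lambda(D)\lesssim N^\eps c_0(z),\qquad \mu(D)\lesssim N^\eps\GM(c_i(z)).
\end{equation}
Let $\Psi_i$ be a smooth Fourier multiplier equal to $1$ on $S_i$ and supported in a small neighbourhood of $S_i$, so small that transversality is preserved. Then $u_i(t)=e^{i(t-t_0)\Delta}\Psi_iu_i(t_0)$. For $|t|\le R$ and $|x|\ge4R$, the kernel of $e^{it\Delta}\Psi_i$ is $O(|x|^{-E})$ for every $E$. So the part of $u_i(t_0)$ outside $B(x_0,CR)$ contributes $O(R^{-E}c_i(z))$ to $u_i$ on $D$, for every $E$. The remaining part gives a solution whose mass norm and supremum are $O(c_i(z))$, and the preceding bounds apply to it. This proves \eqref{loc}.

We have $\sum_mc_i(Rn,Rm)^2\lesssim1$ for each $n$. Hence \eqref{lin} follows by Minkowski's inequality, and H\"older's inequality gives
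\begin{equation}\label{mu1}
\|\mu(D_{n,m})\|_{\ell^\infty_n\ell^2_m}\lesssim N^\eps .
\end{equation}
To gain summability in $n$, let $\chi_\xi(y)=e^{iy\cdot\xi}\jp{y/R}^{-d}$. By Plancherel's theorem,
\[
c_i(t,x)^2=(2\pi)^{-d}\int|e^{it\Delta}(f_i*\chi_\xi)(x)|^2\,d\xi .
\]
Thus $c_i$ is the modulus of an $L^2(d\xi)$-valued solution, whose datum has frequencies in $S_i$ and norm $\asymp R^{d/2}$. Average \eqref{loc} over $z\in D$ and use Theorem \ref{known}(iii). For $2(d+1)/d<\gamma\le p$ we get
\begin{equation}\label{mu2}
\|\mu(D_{n,m})\|_{\ell^\gamma_{n,m}}\lesssim N^\eps R^{-\frac{d+1}\gamma}\|\GM(c_i)\|_{L^\gamma}\lesssim N^\eps R^{\frac d2-\frac{d+1}\gamma}.
\end{equation}
This is $O(N^{2\eps})$ if $\gamma$ is close to $2(d+1)/d$. Define $\theta\in(0,1)$ by $1/s_*=(1-\theta)/2+\theta/\gamma$. Then \eqref{mu1} and \eqref{mu2} bound the $\ell^{\gamma/\theta}_n\ell^{s_*}_m$ norm. Since $\theta/\gamma\ge\theta/q(\gamma)=1/q(s_*)$, this proves \eqref{mult}.
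\end{proof}

\begin{proof}[Proof of Proposition \ref{freq}]
By log-convexity it is enough to treat the three vertices. The vertex $P_0$ is conservation of mass. For the others we may assume, by Lemma \ref{basic}(iv), that the frequencies lie in $N\Omega$, where $\Omega=[-\frac1{2d},\frac1{2d}]^d$. Write the solution as
\[
v(t,x)=N^{d/2}u(N^2t,Nx),
\]
where now $u=e^{it\Delta}f$ has frequencies in $\Omega$. The estimate at $P_1$ follows from \eqref{lin}, Minkowski's inequality on each interval $[jN,(j+1)N)$, and translation in time.

Consider $P_2$, and write $r=r_*$, $s=s_*$. Let $A(N)$ be the best constant in $\|v\|_{Y(s,r,s)}\le A(N)\|v(0)\|_2$ for solutions with frequencies in a translate of $N\Omega$. It is finite by Lemma \ref{basic} and \eqref{classical}, since $s\le q(s)$. Define
\[
G^\sharp(t,y)=\|G(t)\|_{L^r(y+NQ_0)},\qquad
\tn G=\Big\|\Big(N^{-d}\int_{nR}^{(n+1)R}\!\!\int_{\R^d}(G^\sharp)^s\,dy\,dt\Big)^{1/s}\Big\|_{\ell_n^{q(s)}}.
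\]
By scaling and \eqref{numer},
\begin{equation}\label{resc}
\tn u\asymp N^{1/s-1/p}\|v\|_{Y(s,r,s)}.
\end{equation}

Let $K$ be a large power of two and $N\ge K^2$. Divide $\Omega$ into $K^d$ equal cubes $\omega$, and write $f=\sum f_\omega$ and $u=\sum u_\omega$ accordingly. Fix $\phi\in\mathcal S(\R^{1+d})$ with Fourier support in the unit ball and $|\phi|\ge1$ on $[-1,1]^{1+d}$. Put
\[
MG(z)=K^{-2(d+1)/r}\,\|\phi(\cdot/K^2)\,G(z+\cdot)\|_{L^r(\R^{1+d})}.
\]

\emph{Step 1.} We show that, with constants independent of $K$,
\begin{equation}\label{MM}
\tn u\lesssim\tn{Mu},\qquad\tn{Mu_\omega}\lesssim\tn{u_\omega}.
\end{equation}
By Fubini's theorem, $(MG)^\sharp=M(G^\sharp)$. Since $r\ge s$, the number $M(u^\sharp)(z)^s$ dominates the mean of $(u^\sharp)^s$ over $z+[-K^2,K^2]^{1+d}$. Integrating in $z$ gives the first bound.

For the second, let $\xi_\omega$ be the centre of $\omega$. Inserting a smooth frequency cutoff at scale $1/K$, we have $u_\omega(t+t')=u_\omega(t)*\kappa_{t'}$, where
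\[
|\kappa_{t'}(x)|\lesssim K^{-d}\jp{t'/K^2}^{2d+2}\jp{(x-2t'\xi_\omega)/K}^{-2d-2}.
\]
Let $h(t,y)=\sum_{k\in\Z^d}\jp k^{-d-1}u_\omega^\sharp(t,y+Nk)$. Then $u_\omega^\sharp(t,y+y')\lesssim\jp{y'/N}^{d+1}h(t,y)$ for all $y'$. Minkowski's inequality and $N\ge K^2$ now give
\[
u_\omega^\sharp(t+t',y+y')\lesssim\jp{(t',y')/K^2}^{3d+3}\,h(t,y).
\]
Hence $M(u^\sharp_\omega)\lesssim h$. As $\|h(t)\|_{L^s}\lesssim\|u_\omega^\sharp(t)\|_{L^s}$, the second bound follows.

\emph{Step 2.} We prove the pointwise inequality
\begin{equation}\label{bn}
Mu\le C_\eps K^\eps\Big(\sum_\omega(Mu_\omega)^2\Big)^{1/2}+2K^d\sum_{\omega_0,\dots,\omega_d}\GM(Mu_{\omega_i}),
\end{equation}
where the last sum is over the transversal tuples of closed cubes. Fix $z$, and call $\omega$ significant if $Mu_\omega(z)\ge Mu(z)/(2K^d)$. If some $d+1$ significant cubes are transversal, \eqref{bn} is clear.

Otherwise all significant cubes lie within $O(1/K)$ of one hyperplane. Indeed, unless their centres lie in a hyperplane, choose $d+1$ centres spanning a simplex of maximal volume. Some hyperplane meets these $d+1$ cubes, and every other centre has barycentric coordinates of modulus at most $1$.

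By the triangle inequality, $Mu(z)\le2M(\sum u_\omega)(z)$, the sum being over the significant cubes. If $d=1$ there are $O(1)$ of them, and we are done. If $d\ge2$, a rotation and a Galilean transformation move the hyperplane to $\xi_d=0$. On the significant cubes we then have $|\xi|^2=\xi_1^2+\dots+\xi_{d-1}^2+O(K^{-2})$, and their projections to $\R^{d-1}$ overlap boundedly. For each fixed $x_d$, apply Theorem \ref{dec} with $n=d-1$ to the transformed functions $\phi(\cdot/K^2)u_\omega(z+\cdot)$. The exponent there is exactly $r$. Integration in $x_d$ gives \eqref{bn}.

\emph{Step 3.} Fix a transversal tuple. With $E=(d+2)^2$, set
\[
V_i(z)=\sup_{z'}\jp{z'}^{-E}|u_{\omega_i}(z+z')|,\qquad V=\GM(V_i).
\]
Then $\GM(Mu_{\omega_i})\le C_KV$, and $V$ is constant up to a bounded factor on unit cubes. Since $r\ge p$, it follows that $\|V(t)\|_{L^r(NQ_k)}\lesssim\|V(t)\|_{L^p(NQ_k)}$. H\"older's inequality on time intervals of length $N$ yields
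\[
\tn V\lesssim N^{1/s-1/p}[V].
\]
The space-time frequencies of $u_{\omega_i}$ lie in $[-1,1]^{1+d}$. So the sampling formula
\[
u_{\omega_i}(z+z')=\sum_{l\in\Z^{1+d}}u_{\omega_i}(z+l)\psi(z'-l)
\]
holds with a fixed Schwartz function $\psi$. Therefore $V_i(z)\lesssim\sum_l\jp l^{-E}|u_{\omega_i}(z+l)|$, and
\[
V\lesssim\sum_{l_0,\dots,l_d}\ \prod_{i=0}^d\jp{l_i}^{-E/(d+1)}\ \GM\big(u_{\omega_i}(\cdot+l_i)\big).
\]
Each translate is a solution with the same mass and frequency support, and the coefficients are summable. Thus \eqref{mult} gives $[V]\le C_{K,\eps}N^\eps\|f\|_2$.

\emph{Step 4.} All exponents in $\tn\cdot$ are at least $2$. By Minkowski's inequality, \eqref{MM} and \eqref{resc}, the square function in \eqref{bn} has norm
\[
\lesssim\Big(\sum_\omega\tn{u_\omega}^2\Big)^{1/2}\lesssim N^{1/s-1/p}A(N/K)\|f\|_2 .
\]
Altogether, $A(N)\le C_\eps K^\eps A(N/K)+C_{K,\eps}N^\eps$ for $N\ge K^2$. Fix $K$ with $K^\eps\ge2C_\eps$. Induction on $N$ gives $A(N)\lesssim N^{2\eps}$.
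\end{proof}

\section{Strichartz estimates}\label{s4}

We first remove the factor $N^\eps$ at the price of a small change of exponents. We use Tao's bilinear theorem \cite{Tao03} in its rescaled form. If $\hat f,\hat g$ are supported in cubes whose sides and mutual distance are $\asymp N$, then
\begin{equation}\label{bil}
\|e^{it\Delta}f\;e^{it\Delta}g\|_{L^{b/2}(\R^{1+d})}\lesssim N^{d-2(d+2)/b}\|f\|_2\|g\|_2,\qquad b>\frac{2(d+3)}{d+1}.
\end{equation}
For $d=1$ this follows from Plancherel's theorem ($b=4$) and the trivial bound ($b=\infty$).

\begin{proposition}\label{noloss}
Every point of $\Gamma$ is a limit of points $(1/q,1/r,1/s)$, with $2<q,r<\infty$ and $2<s<p$, for which
\begin{equation}\label{input}
\|e^{it\Delta}f\|_{Y(q,r,s)}\lesssim\|f\|_{2}\qquad\text{for all }f\in L^2(\R^d).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_0$ be the space attached to the given point. Fix $b$ with $2(d+3)/(d+1)<b<p$, and let $Y_1=Y(b,b,b)$. Since $q(b)>b$, the space $Y_1$ contains $L^b_{t,x}$ and $L^{q(b)}_tL^b_x$. For $0<\theta<1$, let $Y_\theta$ be the space whose reciprocal exponents are the convex combination of those of $Y_0$ and $Y_1$ with weights $1-\theta$ and $\theta$. Write $Y_\theta^{1/2}$ for the Banach space obtained by halving all exponents.

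Let $\|f\|_2=1$ and $u=e^{it\Delta}f$. Take a Littlewood--Paley decomposition in $x$,
\[
|u|^2=\sum_{N=1,2,4,\dots}\Pi_N|u|^2 .
\]
The symbol of $\Pi_N$ is supported in $|\xi|\le2N$, and also in $|\xi|\ge N/2$ if $N\ge2$. For each $N$, tile frequency space by cubes $\omega$ of side $N/(100d)$. Then $\Pi_N|u|^2=\sum\Pi_N(u_\omega\overline{u_{\omega'}})$, where each cube has $O(1)$ partners. If $N\ge2$, partners are at distance $\asymp N$. Proposition \ref{freq} gives
\[
\big\|\Pi_N|u|^2\big\|_{Y_0^{1/2}}\lesssim\sum\|u_\omega\|_{Y_0}\|u_{\omega'}\|_{Y_0}\lesssim N^{\eps}\sum_\omega\|f_\omega\|_2^2=N^\eps .
\]
In the same way, \eqref{bil} for $N\ge2$ and \eqref{classical} for $N=1$ give
\[
\big\|\Pi_N|u|^2\big\|_{Y_1^{1/2}}\lesssim N^{-c},\qquad c=2(d+2)/b-d>0 .
\]
By log-convexity, the norm in $Y_\theta^{1/2}$ is $O(N^{\eps-c\theta})$. Taking $\eps<c\theta$ and summing over $N$, we get $\|u\|_{Y_\theta}\lesssim1$. Now let $\theta$ be small.
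\end{proof}

The next lemma is the only place where \eqref{cond} is used.

\begin{lemma}\label{choice}
Let $(q_1,q_2,r_1,r_2)$ be admissible, with $2<r_2<r_1<\infty$ and \eqref{cond}. There are $q,r,s$ as in Proposition \ref{noloss} such that
\[
\eta:=s/r_2<1,\qquad q>\eta q_1,\qquad r>\eta r_1 .
\]
\end{lemma}

\begin{proof}
Put $(x,y,z)=(1/q_1,1/r_1,1/r_2)$, so that $x\ge1/q(r_1)>0$. The required conditions are open. So it suffices to find $(x_0,y_0,z_0)\in\Gamma$ with
\[
z_0>z,\qquad x_0/z_0<x/z,\qquad y_0/z_0<y/z .
\]
If $y\ge1/p$, take $(1/q(r_1),y,1/2)\in P_0P_1$. If $y<1/p$ and $y/z>2/p$, take $P_1$, noting that $x>1/p>y$.

Suppose finally that $y/z\le2/p$. On $P_1P_2$ we have
\begin{equation}\label{edge}
z_0-y_0=\frac1{d+2}=\frac2{d+1}\Big(y_0+\frac{x_0}d\Big),
\end{equation}
as one checks at the two ends. The ratio $y_0/z_0$ equals $2/p$ at $P_1$. At $P_2$, where $x_0=z_0$, it solves $1-\varrho=\frac2{d+1}(\varrho+\frac1d)$, and \eqref{cond} shows that $y/z>\varrho$. So some point of $P_1P_2$ other than $P_2$ has $y_0/z_0=y/z$. At this point, comparing \eqref{edge} with the two bounds in \eqref{cond} gives $z<z_0$ and $x/z>x_0/z_0$. It remains to move the point slightly towards $P_2$.
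\end{proof}

Fix a quadruple as in Lemma \ref{choice}. Replacing $q_1$ by $\max\{q_1,\min(r_2,q(r_1))\}$ preserves admissibility and \eqref{cond}. By Lemma \ref{basic}(i) we may therefore assume that
\begin{equation}\label{normal}
q_2=q(r_2)>2,\qquad2\le q_1\le q(r_1),\qquad q_1=2\ \text{ only if }\ q(r_1)=2 .
\end{equation}
Choose $q,r,s,\eta$ by Lemma \ref{choice}, and consider
\[
T(F,G)=\iint_{t'<t}\big\langle e^{-it'\Delta}F(t'),e^{-it\Delta}G(t)\big\rangle\,dt'\,dt .
\]
Decompose $\{t'<t\}$ into Whitney squares $I\times J$, where $I,J$ are non-adjacent dyadic intervals of equal length with adjacent parents. Let $T_{I,J}$ be the integral over $I\times J$, and let $T_j$ be the sum of those with $|I|=2^j$. Put
\[
\beta(m,a)=\frac1m-\frac1{q(a)}.
\]
This is affine in $(1/m,1/a)$, and $\beta(\infty,\infty)=-d/4$.

\begin{lemma}\label{pieces}
If $j<0$, if $m,\tilde m\ge2$ are close to $q_1$, and if $a,\tilde a$ are close to $r_1$, then
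\begin{equation}\label{short}
|T_j(F,G)|\lesssim2^{j(\beta(m,a)+\beta(\tilde m,\tilde a))}\|F\|_{L^{m'}_tW_{a',r_2'}}\|G\|_{L^{\tilde m'}_tW_{\tilde a',r_2'}}.
\end{equation}
If $j\ge0$ and $m,\tilde m$ are close to $q_2$, then
\begin{equation}\label{long}
|T_j(F,G)|\lesssim2^{j(\beta(m,r_2)+\beta(\tilde m,r_2))}\|F\|_{X(q_1',m';r_1',r_2')}\|G\|_{X(q_1',\tilde m';r_1',r_2')}.
\end{equation}
\end{lemma}

\begin{proof}
Each interval belongs to $O(1)$ Whitney pairs, and $m',\tilde m'\le2$. By the Cauchy--Schwarz inequality it is enough to treat one $T_{I,J}$, with $F$ supported in $I$ and $G$ in $J$. Let $\tau=2^j$. The dispersive estimate gives
\begin{equation}\label{disp}
|T_{I,J}(F,G)|\lesssim\tau^{2\beta(\infty,\infty)}\|F\|_{L^1_{t,x}}\|G\|_{L^1_{t,x}}.
\end{equation}

Let $j<0$. For $a$ near $r_1$ we have $s<\eta a<r$, so \eqref{input} controls the norm of $L^q([0,1];W_{\eta a,s})$. Parabolic scaling and Lemma \ref{basic}(ii), with $\lambda=\tau^{1/2}$, yield
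\[
\|e^{it\Delta}f\|_{L^q(I;W_{\eta a,s})}\lesssim\tau^{\beta(q,\eta a)}\|f\|_2 .
\]
The same holds for $J$ and $\tilde a$. By duality,
\[
|T_{I,J}(F,G)|\lesssim\tau^{\beta(q,\eta a)+\beta(q,\eta\tilde a)}\|F\|_{L^{q'}_tW_{(\eta a)',s'}}\|G\|_{L^{q'}_tW_{(\eta\tilde a)',s'}}.
\]
Interpolate between this and \eqref{disp}, with weights $\eta$ and $1-\eta$. The result is \eqref{short} for $T_{I,J}$, with $m=\tilde m=q/\eta>q_1$. H\"older's inequality on $I$ and $J$ gives all smaller $m,\tilde m$.

Let $j\ge0$. By \eqref{input}, the form $T_{I,J}$ is bounded on $X(q',q(s)';r',s')$, uniformly in $j$. Since $\beta(q(s),s)=0$, the same interpolation and Lemma \ref{basic}(i) give \eqref{long} for $T_{I,J}$, with $m=\tilde m=q(s)/\eta$. This number exceeds $q_2$, because $\beta(q(s)/\eta,r_2)=-(1-\eta)d/4<0$. H\"older's inequality over the $\tau$ unit intervals in $I$ and $J$ gives all smaller $m,\tilde m$.
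\end{proof}

\begin{proposition}\label{form}
With $X'=X(q_1',q_2';r_1',r_2')$, we have $\sum_{j\in\Z}|T_j(F,G)|\lesssim\|F\|_{X'}\|G\|_{X'}$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small, and put $\beta_0=\delta$, $\beta_1=-2\delta$.

For $j\ge0$, choose $m_k$ with $\beta(m_k,r_2)=\beta_k$, and let $A_k=X(q_1',m_k';r_1',r_2')$ for $k=0,1$. By \eqref{LP}, $X'=(A_0,A_1)_{1/3,q_2'}\hookrightarrow(A_0,A_1)_{1/3,2}$. So \eqref{long} and Lemma \ref{sum} bound the sum over $j\ge0$.

For $j<0$, only times with $|t-t'|\le2$ occur. Cutting $F,G$ into unit time intervals and using $q_2'\le2$, we see that it suffices to prove
\begin{equation}\label{goal}
\sum_{j<0}|T_j(F,G)|\lesssim\|F\|_{L^{q_1'}_tW_{r_1',r_2'}}\|G\|_{L^{q_1'}_tW_{r_1',r_2'}}.
\end{equation}

\emph{The non-endpoint case $q_1>2$.} If $q_1<q(r_1)$, then $\beta(q_1,r_1)>0$ and \eqref{short} sums geometrically. If $q_1=q(r_1)$, choose $m_k$ with $\beta(m_k,r_1)=\beta_k$, and let $A_k=L^{m_k'}_tW_{r_1',r_2'}$. As before, $L^{q_1'}_tW_{r_1',r_2'}\hookrightarrow(A_0,A_1)_{1/3,2}$, and Lemma \ref{sum} gives \eqref{goal}.

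\emph{The endpoint case $q_1=q(r_1)=2$.} Choose $a_k$ with $\beta(2,a_k)=\beta_k$, and let $E_k=W_{a_k',r_2'}$ and $A_k=L^2_t(E_k)$. Since $r_1'\le r_2'\le2$, the space $L^{r_1'}$ embeds in the Lorentz space $L^{r_1',r_2'}$, and \eqref{LP} gives
\[
W_{r_1',r_2'}\hookrightarrow\ell^{r_2'}\big(L^{r_1',r_2'}(Q_0)\big)=(E_0,E_1)_{1/3,r_2'}\hookrightarrow(E_0,E_1)_{1/3,2}.
\]
By \eqref{LP} again, $L^2_tW_{r_1',r_2'}\hookrightarrow(A_0,A_1)_{1/3,2}$. Now \eqref{short} and Lemma \ref{sum} give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For quadruples with $r_1\le r_2$ the estimates are those of \cite{CN}. For the others, $\|\int e^{-it\Delta}F\,dt\|_2^2=2\operatorname{Re}T(F,F)$, so Proposition \ref{form} proves \eqref{dual} and, by duality, \eqref{hom}. It also proves \eqref{ret} when the two quadruples coincide.

It remains to prove \eqref{ret} for two quadruples, at least one of which has $r_2<r_1$. Then one of $q_2,\tilde q_2$ exceeds $2$, so $\tilde q_2'<q_2$. Without the restriction $t'<t$, the operator is bounded by \eqref{hom} and \eqref{dual}. Lemma \ref{CK} on $\Z$ therefore bounds the part where $t'$ lies in an earlier unit interval than $t$. For the remaining part it suffices to prove \eqref{ret} on $[0,1]$.

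Increasing the local exponents if necessary, we may assume that $r_1,\tilde r_1\ge2$ and that both quadruples satisfy the last two conditions in \eqref{normal}. Lemma \ref{CK} then applies unless $q_1=\tilde q_1=2$. In that case $r_1=\tilde r_1=2d/(d-2)$. By inclusion we may replace both $r_2$ and $\tilde r_2$ by their minimum, and we are back in the case of equal exponents.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Necessity is Theorem \ref{sharp}(i), proved below. For sufficiency we check \eqref{cond} when $y=1/r_1<z=1/r_2$. Since $1/q_1\ge1/q(r_1)$, it is enough that
\[
z-y<\frac1{d+2},\qquad z-y<\frac{y+1/2}{d+1},\qquad(d-1)(d+2)\,z<d(d+3)\,y .
\]
In case (a), the third inequality follows from $z<(1+2/d)y$. The first two follow from the same bound if $y\le1/p$, and from $z<1/2$ if $y\ge1/p$. In case (b), $y\ge\frac{d-2}{2d}$ and $z<\frac{(d-2)(d+3)}{2(d-1)(d+2)}$. This gives the third inequality, as well as
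\[
z-y<\frac{(d-2)(d+1)}{d(d-1)(d+2)}<\min\Big\{\frac1{d+2},\frac{d-1}{d(d+1)}\Big\},
\]
which gives the first two. In case (c), all three follow from $z\le1/4$ and $y>0$.
\end{proof}

\section{Sharpness of the Strichartz estimates}\label{s5}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
The conditions \eqref{adm1} are necessary by \cite[Section 5]{CN}. We prove \eqref{adm2}.

Let $d\ge3$, and let $\hat f$ be the indicator function of the shell $N^2\le|\xi|^2\le N^2+\frac12$, whose measure is $\asymp N^{d-2}$. For $0\le t\le1$ and $|x|\le1/(4N)$, the phase $x\cdot\xi-t(|\xi|^2-N^2)$ has modulus at most $1$ on the shell. Hence $|e^{it\Delta}f(x)|\gtrsim N^{d-2}$ there, and \eqref{hom} implies $N^{d-2-d/r_1}\lesssim N^{(d-2)/2}$. Letting $N\to\infty$ gives $r_1\le2d/(d-2)$.

For $d=2$ we use Montgomery-Smith's idea \cite{MS} of testing on Brownian paths. Let $b(t)$ be planar Brownian motion, normalized by $\mathbb E\,e^{i\xi\cdot(b(t)-b(t'))}=e^{-|t-t'||\xi|^2}$. Put $h(\xi)=\int_0^1e^{it|\xi|^2-ib(t)\cdot\xi}\,dt$. For $|\xi|\ge1$,
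\[
\mathbb E|h(\xi)|^2=2\operatorname{Re}\int_0^1(1-t)e^{-(1-i)t|\xi|^2}dt=|\xi|^{-2}+O(|\xi|^{-4}).
\]
So for large $N$ there is a path for which $\hat f=h\mathbf 1_{\{|\xi|\le N\}}$ satisfies $\|f\|_2^2\gtrsim\log N$. With $u=e^{it\Delta}f$,
\[
\int_0^1\|u(t)\|_\infty\,dt\ge\int_0^1u(t,b(t))\,dt=\|f\|_2^2\gtrsim(\log N)^{1/2}\|f\|_2 .
\]
This excludes $r_1=\infty$. After rescaling, it also shows that $\|u\|_{L^2_tL^\infty_x}/\|f\|_2$ is unbounded on data with frequencies in the unit ball. For such data $\|u\|_{L^2_tL^\infty_x}\lesssim\|u\|_{X(1,2;1,\infty)}$ by Lemma \ref{basic}(iii). This excludes $(q_2,r_2)=(2,\infty)$.
\end{proof}

The other two parts rest on a transference to exponential sums.

\begin{lemma}\label{transfer}
Assume \eqref{hom}. Let $N\ge1$ and $g(x)=\sum_{\xi\in\Lambda}a_\xi e^{ix\cdot\xi}$, where $\Lambda\subset B(0,N)$ is $1$-separated. Then
\[
\Big\|\inf_{k}\|e^{it\Delta}g\|_{L^{r_1}(Q_k)}\Big\|_{L^{q_1}([0,1])}\lesssim N^{d(d+1)(\frac12-\frac1{r_2})}\|a\|_{\ell^2}.
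\]
\end{lemma}

\begin{proof}
Fix $\phi\in\mathcal S(\R^d)$ with Fourier support in $B(0,1/2)$ and $|\phi|\ge1$ on $Q_0$. Let $L=\lceil N^{d+1}\rceil$ and $f=\phi(\cdot/L)g$, so that $\|f\|_2\asymp L^{d/2}\|a\|_{\ell^2}$. For $0\le t\le1$,
\begin{align*}
e^{it\Delta}f(x)&=\sum_\xi a_\xi e^{ix\cdot\xi-it|\xi|^2}(e^{itL^{-2}\Delta}\phi)\Big(\frac{x-2t\xi}L\Big)\\
&=\phi(x/L)\,e^{it\Delta}g(x)+O(NL^{-1}\|a\|_{\ell^1}).
\end{align*}
The error is $O(\|a\|_{\ell^2})$, because $\#\Lambda\lesssim N^d$. Using the $L^d$ unit cubes in $LQ_0$, we get
\[
\inf_k\|e^{it\Delta}g\|_{L^{r_1}(Q_k)}\lesssim L^{-d/r_2}\|e^{it\Delta}f\|_{W_{r_1,r_2}}+\|a\|_{\ell^2}.
\]
Now take the norm in $L^{q_1}([0,1])$.
\end{proof}

\begin{remark}\label{torus}
Let $d\ge3$, and suppose that \eqref{hom} held with $r_1=2d/(d-2)$ for $r_2$ arbitrarily close to $2$. Lemma \ref{transfer} would give $\|g\|_{L^{2d/(d-2)}}\lesssim N^\eps\|g\|_{L^2}$ for eigenfunctions of the Laplacian on $\T^d=\R^d/\Z^d$ of frequency $N$. This is Bourgain's discrete restriction conjecture for the sphere; see \cite{BD}.
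\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We use the logarithmic divergence at rational times found by Bourgain \cite{Bou}. Let $g(x)=\sum_{k\in\Z^d}\psi(N(x-k))$, where $\psi\in\mathcal S(\R^d)$ has Fourier support in $B(0,1)$ and $\hat\psi(0)\ne0$. On $\T^d$ we have $\|g\|_2\asymp N^{-d/2}$, and $\|e^{it\Delta}g\|_1\lesssim N^{-d}$ for $|t|\le N^{-2}$.

At the time $a/(2\pi b)$ the propagator multiplies the $k$-th Fourier coefficient by $e^{-2\pi ia|k|^2/b}$, which is unimodular and $b$-periodic. It is therefore a combination of $b^d$ translations, with coefficients of $\ell^2$ norm $1$, and its norm on $L^1(\T^d)$ is at most $b^{d/2}$. For $|2\pi t-a/b|<1/(2N^2)$, H\"older's inequality then gives
\[
\frac{\|e^{it\Delta}g\|_{r_1}}{\|g\|_2}\ge\Big(\frac{\|g\|_2}{\|e^{it\Delta}g\|_1}\Big)^{1-2/r_1}\gtrsim\Big(\frac Nb\Big)^{2/q_1}.
\]
For coprime $1\le a\le b\le N$ these intervals are disjoint and lie in $[0,1]$. With $\varphi$ denoting Euler's function, we obtain
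\[
\int_0^1\|e^{it\Delta}g\|_{r_1}^{q_1}\,dt\gtrsim\|g\|_2^{q_1}\sum_{b\le N}\frac{\varphi(b)}{b^2}\gtrsim\|g\|_2^{q_1}\log N .
\]
This contradicts Lemma \ref{transfer} with $r_2=2$.
\end{proof}

To exclude some $r_2>2$ we need a loss of a power of $N$. It comes from number fields of large degree and bounded root discriminant. The idea of using such fields is taken from OpenAI's disproof of the unit distance conjecture (see \cite{Alon}), and from the subsequent counterexamples to the sum-product and local Mizohata--Takeuchi conjectures \cite{BSSZ,Cairo}. We give a direct proof of the variant we need.

\begin{lemma}\label{circle}
There are a constant $H\ge1$ and, for infinitely many $n$, a set $\Lambda_n$ of $2^n$ points on a circle in $\R^2$ with centre $0$ and radius less than $H$, with the following property. For every $k\ge1$, the set of sums of $k$ elements of $\Lambda_n$ has at most $(Hk)^{4n}$ points and is $(Hk)^{-2n}$-separated.
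\end{lemma}

\begin{proof}
By the Golod--Shafarevich theorem, some real quadratic field $\mathbb Q(\sqrt m)$ has an infinite Hilbert class field tower \cite{Roq}. Let $D$ be its discriminant. For infinitely many $n$ there is then a totally real field of degree $2n$ and discriminant $D^n$ which contains $\sqrt m$. Let $\mathcal O\subset\R$ be its ring of integers. Denote by $\sigma_1=\mathrm{id},\dots,\sigma_n$ the embeddings fixing $\sqrt m$, and by $\tau_1,\dots,\tau_n$ the others.

The product of the conjugates of a nonzero element of $\mathcal O$ has modulus at least $1$. In particular, the vectors of conjugates of distinct elements are $1$-separated in the maximum norm. So at most $(2h+1)^{2n}$ elements have all their conjugates in $[-h,h]$.

Put $\mu=m^{1/4}$. For $(x,y)\in\mathcal O^2$ let $w=x^2+\sqrt m\,y^2\in\mathcal O$ and $\ell_j^\pm=\tau_jx\pm\mu\tau_jy$. Then
\[
\sigma_jw=(\sigma_jx)^2+(\mu\sigma_jy)^2,\qquad\tau_jw=\ell_j^+\ell_j^- .
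\]
The vectors $(\sigma_jx,\mu\sigma_jy,\ell_j^+,\ell_j^-)_{j\le n}$ form a lattice in $\R^{4n}$ of covolume $B^{4n}$, where $B^4=2\mu^2D$. Let $J$ be a positive integer. By Minkowski's theorem, for each $\nu\in\{1,\dots,J\}^n$ the box
\[
|\sigma_jx|,\ |\mu\sigma_jy|\le B,\qquad|\ell_j^+|\le B2^{\nu_j},\qquad|\ell_j^-|\le B2^{-\nu_j}\qquad(1\le j\le n)
\]
contains a nonzero lattice point.

At such a point $0<\sigma_jw\le2B^2$ and $|\tau_jw|\le B^2$, whence $\prod_j|\tau_jw|\ge(2B^2)^{-n}$. The number of boxes containing the point is therefore at most
\[
\prod_j\Big(1+\log_2\frac{B^2}{|\tau_jw|}\Big)\le\prod_j\frac{2B^2}{|\tau_jw|}\le(2B^2)^{2n}.
\]
We have thus found at least $J^n(2B^2)^{-2n}$ distinct points, and on them $w$ takes at most $(4B^2+1)^{2n}$ values. Fix $J\ge2(2B^2)^2(4B^2+1)^2$. Then $2^n$ of the points share a value of $w$. Let $\Lambda_n$ consist of the corresponding vectors $(x,\mu y)$. They lie on the circle of radius $\sqrt w\le\sqrt2B$.

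All conjugates of these $x$ and $y$ are bounded by $h=B2^J$. So there are at most $(2kh+1)^{4n}$ sums of $k$ points. Two distinct sums differ, in $x$ or in $y$, by a nonzero element of $\mathcal O$ with conjugates bounded by $2kh$. Such an element has modulus at least $(2kh)^{-2n}$. Take $H=3h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Fix $k$ with $(Hk)^{2/k}\le2^{1/4}$, and put $\bar r=2k$. Let $\Lambda=C_0(Hk)^{2n}\Lambda_n$, with $C_0$ a large constant, and let $g=\sum_{\xi\in\Lambda}e^{ix\cdot\xi}$. The set $\Lambda$ is $1$-separated and lies in a ball $B(0,C_1^n)$, with $C_1$ independent of $n$. As it lies on a circle centred at $0$, we have $|e^{it\Delta}g|=|g|$.

Write $g^k=\sum_\zeta b_\zeta e^{ix\cdot\zeta}$. Here $\sum b_\zeta=2^{nk}$, and there are at most $(Hk)^{4n}$ frequencies $\zeta$, which are $C_0$-separated. Integrate $|g^k|^2$ against a fixed smooth bump translated into a unit square $Q$. If $C_0$ is large, Schur's test shows that the off-diagonal terms are at most half of the diagonal ones. Hence, uniformly in $Q$,
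\[
\int_Q|g|^{2k}\gtrsim\sum_\zeta b_\zeta^2\ge2^{2nk}(Hk)^{-4n}.
\]
Thus $\|g\|_{L^{r_1}(Q)}\gtrsim2^{3n/4}$ for $r_1\ge\bar r$, while the coefficients of $g$ have $\ell^2$ norm $2^{n/2}$. If \eqref{hom} holds, Lemma \ref{transfer} gives $2^{n/4}\lesssim C_1^{6n(1/2-1/r_2)}$. Letting $n\to\infty$, we conclude that $1/2-1/r_2\ge(24\log_2C_1)^{-1}$.
\end{proof}

\section{An application to time-dependent potentials}\label{s6}

The Cauchy problem
\begin{equation}\label{pot}
i\partial_tu+\Delta u=V(t,x)u,\qquad u(0)=f\in L^2(\R^d),
\end{equation}
is studied in \cite{DPV} for $V\in L^\alpha_tL^a_x$ with $1/\alpha+d/(2a)=1$. Theorem \ref{main} allows the same critical local singularities with much weaker decay at infinity.

\begin{theorem}
Let $(d+2)/2\le a<b<\infty$, $1/\alpha+d/(2a)=1$, $0<T<\infty$, and $V\in L^\alpha([0,T];W_{a,b})$. Define $r,s$ by $2/r=1-1/a$ and $2/s=1-1/b$. Then \eqref{pot} has a unique solution in $C([0,T];L^2)\cap L^{q(r)}([0,T];W_{r,s})$.
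\end{theorem}

\begin{proof}
We have $2<s<r\le p$, so Theorem \ref{main} applies to $(q(r),q(s),r,s)$, as in case (a) of Corollary \ref{exact}. With $q=q(r)$, H\"older's inequality gives, on any interval $I\subset[0,T]$,
\[
\|Vu\|_{L^{q'}(I;W_{r',s'})}\le\|V\|_{L^\alpha(I;W_{a,b})}\|u\|_{L^q(I;W_{r,s})}.
\]
By \eqref{hom}, \eqref{dual} and \eqref{ret}, the Duhamel map is a contraction of $C(I;L^2)\cap L^q(I;W_{r,s})$ when the norm of $V$ on $I$ is small. Since $\alpha<\infty$, finitely many such intervals cover $[0,T]$.
\end{proof}

\appendix
\section{Real interpolation and truncation}

For a Banach couple $(E_0,E_1)$, exponents $1\le m_0,m_1<\infty$ and $1/m=(1-\theta)/m_0+\theta/m_1$, the Lions--Peetre formula \cite[Section 1.18.4]{Tri} states that
\begin{equation}\label{LP}
\big(L^{m_0}(E_0),L^{m_1}(E_1)\big)_{\theta,m}=L^m\big((E_0,E_1)_{\theta,m}\big)
\end{equation}
on any $\sigma$-finite measure space. The next lemma is the summation argument of Keel and Tao \cite{KT}.

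\begin{lemma}\label{sum}
Let $(A_0,A_1)$ be a Banach couple, $\beta_0=\delta>0$ and $\beta_1=-2\delta$. Suppose that sesquilinear forms $T_j$ satisfy $|T_j(F,G)|\lesssim2^{j(\beta_k+\beta_l)}\|F\|_{A_k}\|G\|_{A_l}$ for $k,l\in\{0,1\}$. Then
\[
\sum_j|T_j(F,G)|\lesssim\|F\|_{(A_0,A_1)_{1/3,2}}\|G\|_{(A_0,A_1)_{1/3,2}}.
\]
\end{lemma}

\begin{proof}
Let $C_0$ and $C_1$ be the sequence spaces with norms $\sup_j2^{-2\delta j}|c_j|$ and $\sup_j2^{\delta j}|c_j|$. The map $(T_j)_j$ sends $A_0\times A_0$ to $C_0$, and sends $A_0\times A_1$ and $A_1\times A_0$ to $C_1$. By \cite[Section 3.13.5(b)]{BL}, it sends $(A_0,A_1)_{1/3,2}\times(A_0,A_1)_{1/3,2}$ to $(C_0,C_1)_{2/3,1}$. The last space is $\ell^1$, by \cite[Section 5.6]{BL}.
\end{proof}

We also use the Christ--Kiselev lemma \cite{CK} in its standard vector-valued form.

\begin{lemma}\label{CK}
Let $E_0,E_1$ be Banach spaces and $1\le a<b\le\infty$. If an integral operator on an interval or on $\Z$, with operator-valued kernel $\mathcal K(t,t')$, is bounded from $L^a(E_0)$ to $L^b(E_1)$, then so is the operator with kernel $\mathbf 1_{\{t'<t\}}\mathcal K(t,t')$.
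\end{lemma}

\end{document}
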